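\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{conj1}{Conjecture 1}
\newtheorem*{ass1}{Assumption 1}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\GS}{\mathrm{GS}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
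\DeclareMathOperator{\Res}{Res}

\title{Optimal Griffiths--Schmid conditions in characteristic $p$\\ and the range of validity of the cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal cone of weights of automorphic forms on schemes that are smooth over a stack of $G$-zips and have pseudo-complete flag strata. The result covers every cocharacter datum over $\FF_q$ with $q\geq 3$, and every minuscule datum over $\FF_2$. It implies that the Griffiths--Schmid conditions hold at a single prime up to a relative error $1/q$, and this constant is best possible. We then classify the minuscule data for which the cone conjecture of Goldring--Koskivirta holds on all such schemes.
\end{abstract}

\section*{Introduction}

In this paper, we determine which weights can carry a nonzero automorphic form on a scheme that is smooth over a stack of $G$-zips. Let $G$ be a connected reductive group over $\FF_q$, let $k$ be an algebraic closure of $\FF_q$, and let $\mu$ be a cocharacter of $G_k$. It defines a parabolic subgroup $P$ with Levi subgroup $L$. After conjugating $\mu$, fix a Borel pair $(B,T)$ over $\FF_q$ with $B\subset P$ and $T\subset L$. Write $W$ for the Weyl group, $\Delta$ for the simple roots, $I\subset\Delta$ for those of $L$, and $\sigma$ for the action of Frobenius. A positive root is \emph{noncompact} if it is not a root of $L$.

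A morphism $\zeta\colon X\to\GZip^\mu$ from a nonempty $k$-scheme provides vector bundles $\Vcal_I(\lambda)$ on $X$, indexed by $\lambda\in X^*(T)$. It also provides a flag space $Y\to X$ with strata $(Y_w)_{w\in W}$. We work under the hypotheses of \cite[Conjecture 2.1.6]{GK18}.

\begin{ass1}
The map $\zeta$ is smooth, and it is surjective on each connected component of $X$. Moreover each $\overline Y_w$ is pseudo-complete, which means that its regular functions are locally constant.
\end{ass1}

Pseudo-completeness is automatic if $X$ is proper. The basic example is a toroidal compactification of the special fiber of a Hodge-type Shimura variety at a prime of good reduction (\cite[\S1.1.4]{GS}). Put
\[
C_X=\{\lambda\in X^*(T)\mid H^0(X,\Vcal_I(\lambda))\neq0\},
\]
and define $C_\zip\subset C_X$ in the same way using $\GZip^\mu$. For a cone $C$, let $\langle C\rangle$ be the set of characters having a positive multiple in $C$. The Griffiths--Schmid cone $C_\GS$ consists of the $L$-dominant $\lambda$ with $\pair{\lambda}{\beta^\vee}\leq0$ for all noncompact $\beta$.

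Goldring and Koskivirta showed that weights in characteristic zero lie in $C_\GS$, by reducing a form at infinitely many primes (\cite[Theorem 1]{GS}). At a fixed prime, they bounded $C_X$ for $\GL_n$ in signature $(n-1,1)$ (\cite[Theorem 2]{GS}). Koskivirta obtained a similar bound for Siegel varieties in \cite{K23}. Our first result is the best possible bound for a general group. Let $C_\spl$ be the cone of weights of nonzero sections on the stack of $G$-zips endowed with a splitting of the Hodge filtration (see section \ref{sec-not}). It depends only on $(G,\mu)$.

\begin{thm1}
Assume that $q\geq3$ or that $\mu$ is minuscule.
\begin{enumerate}
\item[\textup{(1)}] There is an integer $n\geq1$, depending only on $(G,\mu)$, such that $nC_X\subset C_\spl$ for every $X$ satisfying Assumption 1.
\item[\textup{(2)}] Some smooth, irreducible, quasi-projective $X$ satisfies Assumption 1 and has $C_X=C_\spl$.
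\end{enumerate}
\end{thm1}

From this we deduce a form of the Griffiths--Schmid conditions that needs only one prime. Fix a Euclidean norm on $X^*(T)_\RR$ invariant under $W$ and $\sigma$.

\begin{thm2}
Assume that $q\geq3$ or that $\mu$ is minuscule, and let $X$ satisfy Assumption 1. If $H^0(X,\Vcal_I(\lambda))\neq0$, then the distance from $\lambda$ to the real cone spanned by $C_\GS$ is at most $\|\lambda\|/q$. No smaller constant than $1/q$ works for all groups.
\end{thm2}

Letting $p$ tend to infinity recovers \cite[Theorem 1]{GS}. Since the inequality is homogeneous, it also shows that the \emph{saturated} cones are asymptotically contained in $C_\GS$, for arbitrary $\mu$. This was left open in \cite[\S2.6]{GS}.

We now turn to the following conjecture (\cite[Conjecture 2.1.6]{GK18}). The data of connected-Hodge-type are minuscule, and they include those of Hodge-type Shimura varieties.

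\begin{conj1}
If $(G,\mu)$ is of connected-Hodge-type, then $\langle C_X\rangle=\langle C_\zip\rangle$ for every $X$ satisfying Assumption 1.
\end{conj1}

Cases of type $A_1^n$, $C_2$ and split $A_2$ were proved in \cite{GK18}. The article \cite{GKdiv} treats $\mathrm{GSp}(6)$ for $p\geq5$, $\GL_4$, $\GU(2,1)$ and $\GU(3,1)$. The equality was also proved for Hilbert modular varieties by Diamond--Kassaei (\cite{DK}) and for Siegel varieties by Koskivirta (\cite{K24}). We decide the conjecture for every minuscule datum.

By a \emph{factor} we mean an $\FF_q$-simple factor of $G^{\rm ad}$. By a \emph{component} we mean a connected component of the Dynkin diagram. The $d$ components of a factor are permuted cyclically by $\sigma$. Put $\Sigma=\bigcup_i\sigma^i(\Delta\setminus I)$.

\begin{thm3}
Let $\mu$ be minuscule. The equality $\langle C_X\rangle=\langle C_\zip\rangle$ holds for all $X$ satisfying Assumption 1 if and only if each factor satisfies one of the following conditions.
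\begin{enumerate}
\item[\textup{(a)}] Each of its components contains at most one element of $\Sigma$.
\item[\textup{(b)}] It has exactly one noncompact simple root.
\item[\textup{(c)}] It is a Weil restriction of a unitary group, and its noncompact simple roots are $\alpha$ and $\sigma\alpha$, where $\alpha$ is an end vertex of a component.
\end{enumerate}
\end{thm3}

Condition (a) holds when $P$ is defined over $\FF_q$; together with \cite[\S3.3]{GS}, this gives \cite[Conjecture 2]{GS}. Condition (b) covers all absolutely simple groups, such as $\GU(r,s)$ at an inert prime in any signature. Condition (c) is an isolated family. For instance, take the unitary datum of a quartic CM field at a totally inert prime, with the same signature at both real places. Conjecture 1 is true in signature $(n-1,1)$ and false in signature $(3,2)$. Whenever it fails, Theorem 1 gives the cone that replaces $C_\zip$.

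Our results have two limitations. We do not treat non-minuscule cocharacters over $\FF_2$. Also, the counterexamples in Theorem 3 are quasi-projective, so they do not decide the conjecture for proper schemes or for Shimura varieties outside the cases (a)--(c).

Let us outline the proofs. We expand a form at a point of the minimal stratum and keep its leading term for a suitable grading. The strata of length one impose degree bounds on this polynomial, and these bounds make its norm extend to the stack of split zips. This gives Theorem 1. For the positive part of Theorem 3, we apply an invariant polynomial to a split form. If every invariant vanished, Kempf's theorem would produce a destabilizing parabolic subgroup. We specialize it until it contains a well-chosen maximal torus, where a root computation excludes it. The negative part uses explicit weights.

\section{Schemes over the stack of $G$-zips}

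\subsection{Notation}\label{sec-not}

We write $G$ for $G_k$ and $\varphi\colon G\to G$ for the Frobenius endomorphism. As in \cite{GS}, the positive roots are those of the Borel subgroup $B^+$ opposite to $B$. Let $U^+$ be its unipotent radical. We have $\varphi(U_\beta)=U_{\sigma\beta}$ for a root $\beta$, and $\varphi\circ\xi=q\sigma\xi$ for a cocharacter $\xi$. The cocharacter $\mu$ is dominant, and it is \emph{minuscule} if $\pair\beta\mu\in\{0,\pm1\}$ for all roots. We denote by $w_0$ and $w_{0,I}$ the longest elements of $W$ and $W_L$. For $\alpha\in\Delta$, a homomorphism $\mathrm{SL}_2\to G$ gives root maps $u_{\pm\alpha}$ and a representative $\dot s_\alpha$ such that
\begin{equation}\label{eq-sl2}
u_\alpha(t^{-1})=u_{-\alpha}(t)\,\dot s_\alpha\,\alpha^\vee(t)\,u_{-\alpha}(t).
\end{equation}

Let $U$ be the unipotent radical of $P$. Let $V$ be that of the parabolic subgroup containing $B^+$ with Levi subgroup $M=\varphi(L)$. The groups
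\[
E=\{(lu,\varphi(l)v)\mid l\in L,\ u\in U,\ v\in V\},\qquad E_0=\{(l,\varphi(l)v)\mid l\in L,\ v\in V\}
\]
act on $G$ by $(a,b)\cdot g=agb^{-1}$. For such a pair $\epsilon$ we put $\bar\epsilon=l$. Then $\GZip^\mu=[E\backslash G]$, and the stack of split zips is $[E_0\backslash G]$.

A map $X\to\GZip^\mu$ is an $E$-torsor $\widetilde X\to X$ with an equivariant map $\pi\colon\widetilde X\to G$. Put $V_I(\lambda)=\mathrm{Ind}_B^P(\lambda)$. A section of $\Vcal_I(\lambda)$ is a regular map $f\colon\widetilde X\to V_I(\lambda)$ with $f(\epsilon x)=\bar\epsilon f(x)$. Likewise $\lambda\in C_\spl$ if and only if there is a nonzero $E_0$-equivariant map $G\to V_I(\lambda)$.

Set $E'=E\cap(B\times G)$ and $E_0'=E_0\cap E'$. By Frobenius reciprocity, $C_\spl$ is also the set of weights of nonzero $E'_0$-eigenfunctions on $G$. Here $h$ has weight $\lambda$ if $h(\epsilon\cdot g)=\lambda(\bar\epsilon)h(g)$. Finally, with $z=\sigma(w_{0,I})w_0$, we have
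\[
Y=E'\backslash\widetilde X,\qquad \overline Y_w=E'\backslash\pi^{-1}(\overline{BwB}\,z^{-1}).
\]

Let $\Ocal_K=\bigcup_nk[[t^{1/n}]]$, with fraction field $K$. A vector or polynomial over $K$ is \emph{integral} if its coefficients lie in $\Ocal_K$. A rational cocharacter $\xi$ gives a point $\xi(t)\in T(K)$.

\subsection{Extension from an open orbit}\label{sec-open}

The following setting will occur twice. Let $F$ be the composite of $\varphi$ with conjugation by an element of $N_G(T)$. Define $\tau$ by $F\circ\xi=q\tau\xi$, so that $F(U_\beta)=U_{\tau\beta}$, and assume that $J=\tau(I)$ is contained in $\Delta$. Take parabolic subgroups with Levi subgroups $L$ and $F(L)$, one containing $B$ and the other $B^+$. Let $U_1$, $V_1$ be their unipotent radicals, and put
\[
H=\{(lu,F(l)v)\mid l\in L,\ u\in U_1,\ v\in V_1\}.
\]
Let $S$ be the identity component of $\bigcap_{\beta\in I}\ker(q\beta-\tau\beta)\subset T$. For $c\in S$, the element $c^{-1}F(c)$ is central in $F(L)$. Hence $F(clc^{-1})=cF(l)c^{-1}$ for $l\in L$.

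We call $\rho\in X_*(S)_\RR$ \emph{positive} if $\pair\beta\rho>0$ for $\beta\in\Delta\setminus I$. These values can be prescribed freely, and the relation $q\pair\beta\rho=\pair{\tau\beta}\rho$ determines the values on $I$. A positive $\rho$ is dominant. The simple roots on which it vanishes form the largest $\tau$-stable subset $I_\tau$ of $I$.

\begin{lemma}\label{lem-orbits}
The orbit $H\cdot1$ is open and the stabilizer of $1$ is finite. The $k$-points of this stabilizer are the pairs $(l,l)$, where $l=F(l)$ lies in the Levi subgroup of type $I_\tau$, and they commute with $S$. The prime divisors in the complement of $H\cdot1$ are the closures of the orbits $H\cdot\dot s_\alpha$ for $\alpha\in\Delta\setminus J$.
\end{lemma}

\begin{proof}
Let $W^J$ be the set of minimal representatives of $W/W_J$. Since $dF=0$, the orbits are represented bijectively by the elements $w_{0,I}w_0w$ with $w\in W^J$, and have dimension $\dim P+\ell(w)$ (\cite[Proposition 7.3, Theorems 7.5, 11.2, 11.3]{PWZ}). Write $w=w_0w'w_{0,J}$ with $w'\in W^J$ and act by $(\dot w_{0,I},F(\dot w_{0,I}))$. We find that the orbits are those of the $w'\in W^J$, with codimension $\ell(w')$.

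The stabilizer of $1$ is finite because $\dim H=\dim G$. It is normalized by the diagonal copy of the connected group $S$, so its $k$-points commute with $S$. They thus lie in the centralizer of a positive $\rho$, which is the Levi subgroup of type $I_\tau$. This group is contained in $L\cap F(L)$, and the result follows.
\end{proof}

The next lemma is a version of the norm construction of \cite{K19}.

\begin{lemma}\label{lem-norm}
Let $H_1\subset H$ be a smooth subgroup. Let $\Psi\colon H\to V_I(\lambda)$ be a nonzero regular map with $\Psi(\epsilon_1\epsilon)=\bar\epsilon_1\Psi(\epsilon)$ for $\epsilon_1\in H_1$. Suppose that for each $\alpha\in\Delta\setminus J$ and each $H_1$-orbit in $H\cdot\dot s_\alpha$, there is $\epsilon\in H(K)$ such that:
\begin{enumerate}
\item[\textup{(i)}] $\epsilon\cdot1$ lies in $G(\Ocal_K)$ and reduces to a point of this orbit;
\item[\textup{(ii)}] $\Psi(\epsilon s)$ is integral for every $k$-point $s$ of the stabilizer of $1$.
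\end{enumerate}
Then there is a nonzero $H_1$-equivariant regular map $G\to V_I(n\lambda)$, where $n$ is the order of the stabilizer as a group scheme.
\end{lemma}

\begin{proof}
The ring $R=\bigoplus_{i\geq0}V_I(i\lambda)$ is a domain on which $L$ acts by automorphisms. Let $e$ be the order of the identity component of the stabilizer. It is a power of $p$, and $e$-th powers of functions are invariant under that component. Hence $\epsilon\mapsto\prod_s\Psi(\epsilon s)^e$ descends to a nonzero equivariant map $H\cdot1\to V_I(n\lambda)$.

Suppose that it has a pole along $H\cdot\dot s_\alpha$. At a general point of this divisor, the inverse of one of its coordinates is regular and vanishes. So the map is not integral on any arc that reduces to this point and is generically in $H\cdot1$. After translation by $H_1(k)$, this contradicts (i) and (ii). As $G$ is normal, the map extends.
\end{proof}

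\section{Leading terms at the minimal stratum}\label{sec-lead}

In this section we assume that $q\geq3$ or that $\mu$ is minuscule. We change coordinates by $g\mapsto g\dot z$. This replaces $\varphi$ by $F=\mathrm{int}(\dot z^{-1})\circ\varphi$, with $\tau=z^{-1}\sigma$ and $J=-w_0\sigma(I)$. It replaces $V$ by the unipotent radical $V'$ of the parabolic subgroup of type $J$ containing $B$. Now $E'\subset B\times B$, and the flag strata come from the cells $BwB$.

Let $N\subset U^+$ be the unipotent radical of the parabolic subgroup opposite to $P$. We write $E^+\supset E_0$ for the group $H$ of section \ref{sec-open} with $U_1=N$ and $V_1=V'$.

\subsection{Choice of a grading}

For $\alpha\in\Delta\setminus J$ and a positive $\rho$, put
\[
\delta_\alpha=(q\tau-s_\alpha)^{-1}\alpha^\vee,\qquad \nu_\alpha=\rho-\pair\alpha\rho\,\delta_\alpha.
\]
We have $\pair\alpha\rho>0$ because $I_\tau\subset J$, and $(q\tau-s_\alpha)\nu_\alpha=(q\tau-1)\rho$. Taking norms in $q\tau\delta_\alpha=s_\alpha(\delta_\alpha-\alpha^\vee)$ gives $q\|\delta_\alpha\|=\|\delta_\alpha-\alpha^\vee\|$. Squaring this equality, or applying the triangle inequality to it, we obtain respectively
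\begin{equation}\label{eq-delta}
\pair\alpha{\delta_\alpha}<1,\qquad \|\delta_\alpha\|\leq\|\alpha^\vee\|/(q-1).
\end{equation}

\begin{lemma}\label{lem-dom}
There is a positive $\rho$ such that $\nu_\alpha$ is dominant for all $\alpha\in\Delta\setminus J$.
\end{lemma}

\begin{proof}
If $\mu$ is minuscule, take $\rho=\sum_{i\geq0}q^{-i}\tau^{-i}\mu\in X_*(S)_\RR$. For a positive root $\beta$,
\[
\pair\beta\rho=\sum_{i\geq0}q^{-i}\pair{\tau^i\beta}\mu,\qquad
\pair\beta{\nu_\alpha}=\sum_{i\geq0}q^{-i}\pair{(s_\alpha\tau)^i\beta}\mu.
\]
Both $\tau$ and $s_\alpha\tau$ send the positive roots of $L$ to positive roots. In each series the coefficients are periodic and lie in $\{0,\pm1\}$, and the first nonzero one is $1$. So each sum is nonnegative, and is positive if $\beta$ is noncompact.

If $q\geq3$, take $\pair\beta\rho=\|\beta\|$ for $\beta\in\Delta\setminus I$. Then $\pair\alpha\rho\leq\|\alpha\|$. By \eqref{eq-delta}, we have $\pair\alpha{\nu_\alpha}>0$ and
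\[
\pair\beta{\nu_\alpha}\geq\|\beta\|\Bigl(1-\frac2{q-1}\Bigr)\geq0\qquad(\beta\in\Delta\setminus I).
\]
For $\beta\in I$, the root $\tau\beta$ is simple and different from $\alpha$, so
\[
q\pair\beta{\nu_\alpha}=\pair{s_\alpha\tau\beta}{\nu_\alpha}\geq\pair{\tau\beta}{\nu_\alpha}.
\]
Hence the minimum of $\nu_\alpha$ on $\Delta$ cannot be negative.
\end{proof}

We fix such a $\rho$.

\subsection{The leading term}

Let $X$ be connected and satisfy Assumption 1, so that $\widetilde X$ is smooth and irreducible. Put $A=V_I(\lambda)$, and let $f\colon\widetilde X\to A$ be a nonzero section.

Let $Z\subset U^+$ be a smooth connected $T$-stable subgroup. We say that $\phi\in A\otimes k[Z]$ has \emph{weight} $\omega$ if $c^{-1}\phi(cuc^{-1})=\omega(c)\phi(u)$ for $c\in T$. Its \emph{degree} is then $\pair\omega\rho$. Every weight is a sum of positive roots minus a weight of $A$. A \emph{lift over $Z$} is a morphism $s\colon\mathrm{Spec}\,\widehat\Ocal_{Z,1}\to\widetilde X$ over $G$. By smoothness, there is one through every point of $\pi^{-1}(1)$. The series $f\circ s$ is a formal sum of weight vectors, which we call its \emph{terms}.

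The action map $E\times N\to G$ is smooth, since $\mathrm{Lie}(E)$ contains $\mathrm{Lie}(P)\times0$. Put $\widetilde N=\pi^{-1}(N)$. By base change $E\times\widetilde N\to\widetilde X$ is open, so $f$ vanishes on no nonempty open subset of $\widetilde N$.

The vectors of degree $\geq r$ span a $k[N]$-submodule $\mathcal M_r\subset A\otimes k[N]$. It has finite codimension because $\rho$ is positive on the roots of $N$. By Krull's intersection theorem, there is a largest $m\in\RR$ such that $f|_{\widetilde N}$ is a section of $\pi^*\mathcal M_m$. By flatness, its image in $\pi^*(\mathcal M_m/\mathcal M_{>m})$ is a family of polynomials
\[
\phi_x\in A\otimes k[N],\qquad x\in\pi^{-1}(1),
\]
homogeneous of degree $m$ and not all zero. If $s$ is a lift over $N$ through $x$, then $\phi_x$ is the part of degree $m$ of $f\circ s$. If $(l,l)$ stabilizes $1$ in $E^+$, then Lemma \ref{lem-orbits} gives
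\begin{equation}\label{eq-stab}
\phi_{(l,l)x}(u)=l\,\phi_x(l^{-1}ul).
\end{equation}

\begin{lemma}\label{lem-degree}
If $s$ is a lift over $U^+$, all terms of $f\circ s$ have degree $\geq m$.
\end{lemma}

\begin{proof}
Consider $\kappa\colon(U^+\cap L)\times N\to U^+$, $(l,u)\mapsto luF(l)^{-1}$. It is $S$-equivariant, so pullback by $\kappa$ preserves degrees. It is quasi-finite by Lemma \ref{lem-orbits}. Its source and target are smooth of the same dimension, so it is flat, and $\kappa^*$ is injective on completed local rings.

Put $s'(l,u)=(l,F(l))^{-1}\cdot s(\kappa(l,u))$. This point lies over $u\in N$, so the terms of $f\circ s'$ have degree $\geq m$. Finally $f\circ s\circ\kappa=l\cdot(f\circ s')$, and multiplication by the variable $l$ preserves weights.
\end{proof}

\subsection{Strata of length one}

Fix $\alpha\in\Delta\setminus J$, and put $P_\alpha=\overline{Bs_\alpha B}$. Let $C$ be the union of the connected components of the smooth scheme $\pi^{-1}(P_\alpha)$ that meet the divisor $\pi^{-1}(B)$. It is $E'$-stable. The next lemma, which follows \cite[Proposition 3.2.1]{GK18}, is our only use of pseudo-completeness.

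\begin{lemma}\label{lem-curve}
Let $h$ be a nonzero $E'$-eigenfunction on $C$ of weight $\kappa$. There are $x\in\pi^{-1}(1)$ and an integer $i\leq\pair\kappa{\delta_\alpha}$ such that $h$ generates, near $x$, the $i$-th power of the ideal of $\pi^{-1}(B)$.
\end{lemma}

\begin{proof}
Write $n\kappa=s_\alpha\chi-q\tau^{-1}\chi$ with $n\geq1$ and $\chi\in X^*(T)$. The function
\[
\Ha(b_1\dot s_\alpha b_2)=(s_\alpha\chi)(b_1)\,\chi(b_2)
\]
on $Bs_\alpha B$ is an invertible $E'$-eigenfunction of weight $n\kappa$. By \eqref{eq-sl2}, its order along $B$ is $-\pair\chi{\alpha^\vee}=n\pair\kappa{\delta_\alpha}$.

Suppose that $h$ has order $>\pair\kappa{\delta_\alpha}$ along every component of $\pi^{-1}(B)$. Then $h^n/\pi^*\Ha$ is regular and invariant, so it descends to a union of connected components of $\overline Y_{s_\alpha}$. It is locally constant and vanishes on $\pi^{-1}(B)$, hence is zero. This is a contradiction. We may therefore take for $x$ a general point of a suitable component of $\pi^{-1}(B)$. It can be moved into $\pi^{-1}(1)$, because $dF=0$ implies that all $E'$-orbits in $B$ are open.
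\end{proof}

Let $U^\alpha\subset U^+$ be the product of the positive root groups other than $U_\alpha$, and put $N^\alpha=N\cap U^\alpha$.

\begin{proposition}\label{prop-key}
Let $s$ be a lift over $N^\alpha U_\alpha$. Write
\[
f\bigl(s(y\,u_\alpha(a))\bigr)=\sum_{\omega,i}f_{\omega,i}(y)\,a^i,
\]
where $f_{\omega,i}\in A\otimes k[N^\alpha]$ has weight $\omega$. If $f_{\omega,i}\neq0$, then $\pair\omega{\nu_\alpha}\geq m$.
\end{proposition}

\begin{proof}
Fix a strictly dominant cocharacter $\nu'$, and put $\nu=\nu_\alpha+\varepsilon\nu'$ with $\varepsilon>0$. It is strictly dominant by Lemma \ref{lem-dom}. Identify $U^\alpha$ with a neighbourhood of the base point of $G/P_\alpha$. The vectors of $A\otimes k[U^\alpha]$ whose weight satisfies $\pair\omega\nu\geq r$ define a subsheaf $\mathcal N_r\subset A\otimes\Ocal_{G/P_\alpha}$, with quotient supported at the base point.

The group $B$ acts on the finite-order jets of $A\otimes\Ocal_{G/P_\alpha}$ at that point. The torus acts on a vector of weight $\omega$ by the character $-\omega$, so the root groups of $B$ add positive roots to $\omega$. Hence $\mathcal N_r$ is $B$-stable, and the unipotent radical of $B$ acts trivially on $\mathcal N_r/\mathcal N_{>r}$.

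Remove from $\widetilde X$ the closed set $\pi^{-1}(P_\alpha)\setminus C$; this does not affect lifts. The map to $G/P_\alpha$ is smooth and $E'$-equivariant, with fiber $C$ over the base point. Let $r$ be maximal such that $f$ lies in the pullback of $\mathcal N_r$. The image of $f$ in $(\mathcal N_r/\mathcal N_{>r})\otimes\Ocal_C$ has a nonzero coordinate $h$ along a basis vector of some weight $\omega_0$, with $\pair{\omega_0}\nu=r$. Then $h$ is an $E'$-eigenfunction of weight $-\omega_0$.

Take $x$ and $i_0\leq-\pair{\omega_0}{\delta_\alpha}$ as in Lemma \ref{lem-curve}, and a lift $s_0$ over $U^+=U^\alpha U_\alpha$ through $x$. In $f(s_0(y\,u_\alpha(a)))$, the coefficient of that basis vector is $h(s_0(u_\alpha(a)))$, which has order $i_0$ in $a$. So $f\circ s_0$ has a term of weight $\omega_0+i_0\alpha$. Lemma \ref{lem-degree} gives
\[
m\leq\pair{\omega_0}\rho+i_0\pair\alpha\rho\leq\pair{\omega_0}{\nu_\alpha}.
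\]
If $f_{\omega,i}\neq0$, it follows that $\pair\omega\nu\geq r\geq m+\varepsilon\pair{\omega_0}{\nu'}$. The number $\pair{\omega_0}{\nu'}$ is bounded below in terms of $A$ and $\nu'$ only. We conclude by letting $\varepsilon$ tend to $0$.
\end{proof}

\subsection{Extension of the leading term}

\begin{theorem}\label{thm-upper}
We have $n\lambda\in C_\spl$, where $n$ is the order of the stabilizer of $1$ in $E^+$.
\end{theorem}

\begin{proof}
For $x\in\pi^{-1}(1)$, define $\Psi_x\colon E^+\to A$ by $\Psi_x(lu,F(l)v)=l\,\phi_x(u)$. These maps are $E_0$-equivariant and not all zero. By \eqref{eq-stab}, right translation by the $k$-points of the stabilizer permutes them. We shall apply Lemma \ref{lem-norm} with $H_1=E_0$.

Let $\alpha\in\Delta\setminus J$. Since $U_\alpha\dot s_\alpha=\dot s_\alpha U_{-\alpha}$ and $U_{-\alpha}\subset V'$, each $E_0$-orbit in $E^+\cdot\dot s_\alpha$ contains a point $y_0\dot s_\alpha$ with $y_0\in N^\alpha(k)$. It suffices to find $\epsilon\in E^+(K)$ such that $\epsilon\cdot1$ reduces to $y_0\dot s_\alpha$ and every $\Psi_x(\epsilon)$ is integral.

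Let $j\geq0$ be minimal with $\tau^j\alpha\notin I$; it exists because $\alpha\notin I_\tau$. For $y\in N^\alpha$ and $b=u_\alpha(a)$, put
\[
l=bF(b)\cdots F^{j-1}(b)\in U^+\cap L,\qquad u=l^{-1}yl\,F^j(b)\in N.
\]
The element $\epsilon(y,a)=(lu,F(l))$ of $E^+$ satisfies $\epsilon(y,a)\cdot1=y\,u_\alpha(a)$. Moreover the map $(y,b)\mapsto(l,u)$ is $S$-equivariant. If $s$ is a lift over $N$ through $x$, then $s'=(l,F(l))\cdot s(u)$ is a lift over $N^\alpha U_\alpha$. The part of degree $m$ of $f\circ s'$ is
\[
\Psi_x(\epsilon(y,a))=l\,\phi_x(u)=\sum_{\pair{\omega+i\alpha}\rho=m}f_{\omega,i}(y)\,a^i.
\]
By Proposition \ref{prop-key}, each nonzero summand satisfies $\pair{\omega+i\alpha}\rho\leq\pair\omega{\nu_\alpha}$. Since $\pair\alpha\rho>0$, this means
\begin{equation}\label{eq-bound}
i+\pair\omega{\delta_\alpha}\leq0.
\end{equation}
Now put $c=\delta_\alpha(t)$ and $\epsilon=(c,F(c)u_{-\alpha}(t))\,\epsilon(c^{-1}y_0c,t^{-1})$. The definition of $\delta_\alpha$ gives $c\,\dot s_\alpha\alpha^\vee(t)F(c)^{-1}=\dot s_\alpha$. Using \eqref{eq-sl2}, we find
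\[
\epsilon\cdot1=y_0\,u_{-\alpha}\bigl(t^{1-\pair\alpha{\delta_\alpha}}\bigr)\,\dot s_\alpha,\qquad
\Psi_x(\epsilon)=\sum_{\pair{\omega+i\alpha}\rho=m}t^{-i-\pair\omega{\delta_\alpha}}f_{\omega,i}(y_0).
\]
The first reduces to $y_0\dot s_\alpha$ by \eqref{eq-delta}, and the second is integral by \eqref{eq-bound}.
\end{proof}

This proves Theorem 1(1).

\section{Vanishing results for split zips}

\subsection{Griffiths--Schmid conditions}

We keep the coordinates of section \ref{sec-lead} in this subsection and the next.

\begin{lemma}\label{lem-contract}
Let $h$ be a nonzero $E_0'$-eigenfunction of weight $\lambda$ on $\overline{BwB}$. Then $\lambda=q\tau^{-1}\chi-\eta$ for some $\chi\in X^*(T)$ and some $\eta$ in the convex hull $\Conv(W\chi)$. If $w=w_0$, one can take $\chi$ dominant. If $\lambda=0$, then $h$ is constant.
\end{lemma}

\begin{proof}
Let $\xi$ be a strictly antidominant cocharacter, and write $h(\xi(t)^{-1}g)=\sum_jt^jh_j(g)$. Let $h'$ be the nonzero $h_j$ of least index. For $u\in R_{\rm u}(B)\cap L$ and $v\in V'$, the left side is invariant under $(\xi(t)u\xi(t)^{-1},F(u)v)$. Letting $t$ tend to $0$, we see that $h'$ is right invariant under $R_{\rm u}(B)$.

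Hence each $T\times T$-eigencomponent of $h'$ is a vector of some weight $\eta$ in a space $H^0(\overline{BwB}/B,\mathcal L_\chi)$. The action of the pairs $(c,F(c))$ with $c\in T$ gives $\lambda=q\tau^{-1}\chi-\eta$. By pullback to a Bott--Samelson resolution, this space embeds in the module obtained from $\chi$ by successive inductions to minimal parabolic subgroups. So $\eta\in\Conv(W\chi)$. If $w=w_0$, the space is nonzero only for dominant $\chi$.

If $\lambda=0$, then $q\|\chi\|=\|\eta\|\leq\|\chi\|$, so $\chi=0$. Thus $h'$ is constant and its index is $0$. The same argument applied to $h-h'$ shows that $h=h'$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Theorem \ref{thm-upper}, we may assume that $\lambda\in C_\spl$. Write $\lambda=\lambda_0-\eta$ with $\lambda_0=q\tau^{-1}\chi$ as in Lemma \ref{lem-contract}. Since $\tau^{-1}=w_{0,I}w_0\sigma^{-1}$ and $\chi$ is dominant, $\lambda_0$ lies in $C_\GS$. Moreover $\|\eta\|\leq\|\lambda_0\|/q$. So the angle between $\lambda$ and $\lambda_0$ is at most $\arcsin(1/q)$, which gives the bound.

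For optimality, take $G=\Res_{\FF_{q^d}/\FF_q}\mathrm{SL}_2$ and $P=B$, with $d\geq2$. The cone $C_\GS$ is spanned by an orthonormal basis $e_0,\dots,e_{d-1}$, and $C_\zip$ contains the weights $qe_{i+1}-e_i$ of the partial Hasse invariants. Put $c^{-1}=\sum_{j=1}^{d-1}q^{-2j}$ and
\[
\lambda=\sum_{i=0}^{d-2}\Bigl(c\sum_{j=i+1}^{d-1}q^{i-2j}\Bigr)(qe_{i+1}-e_i)=-e_0+c\sum_{i=1}^{d-1}q^{-i}e_i.
\]
A multiple of $\lambda$ lies in $C_\zip$. The distance from $\lambda$ to the real Griffiths--Schmid cone is $1$, and $\|\lambda\|^2=1+c$ tends to $q^2$ as $d\to\infty$.
\end{proof}

\subsection{A scheme with the largest cone}

\begin{proof}[Proof of Theorem 1(2)]
Embed $L$ in $\GL_r$. Let $\GL_r$ act on $\PP(\mathrm{Mat}_{r\times(r+1)}\oplus k^2)$ by left multiplication on the first summand. Let $\PP^\circ$ be the open set where the matrix has rank $r$ and the second component is nonzero. Its complement has codimension $2$, so its regular functions are constant. Moreover $\PP^\circ$ is a $\GL_r$-torsor over $\PP^r\times\PP^1$. Since $G/V'$ is quasi-affine and $L\backslash\GL_r$ is affine, the quotient
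\[
X=E_0\backslash(G\times\PP^\circ)
\]
is a smooth irreducible variety, quasi-affine over $\PP^r\times\PP^1$. The maps $X\to[E_0\backslash G]\to\GZip^\mu$ are smooth and surjective.

Regular functions on $G\times\PP^\circ$ come from $G$, so $C_X=C_\spl$. Likewise the regular functions on $\overline Y_w=E_0'\backslash(\overline{BwB}\times\PP^\circ)$ are the $E_0'$-invariant functions on $\overline{BwB}$. They are constant by Lemma \ref{lem-contract}.
\end{proof}

\subsection{Tests for the two cones}

From now on we use the coordinates of section \ref{sec-not}. Put $\lambda^*=-w_{0,I}\lambda$.

\begin{lemma}\label{lem-splweights}
Let $\chi$ be a dominant character and $\eta\in W\chi$. If $\lambda^*=q\sigma^{-1}\chi-\eta$ is $L$-dominant, then $\lambda\in\langle C_\spl\rangle$.
\end{lemma}

\begin{proof}
We use the standard invariant-theoretic argument for PRV components of tensor products. Let $D$ be the simple $G$-module of highest weight $\chi$. Let $L$ act on $\mathrm{Hom}(D^V,D)$ by $l\cdot x=lx\varphi(l)^{-1}$. The map $r(g)=g|_{D^V}$ is $E_0$-equivariant. Taking a limit along a regular cocharacter, we see that the closure of $k\cdot r(G)$ contains a rank one map from the $\chi$-weight line to the $\eta$-weight line. It has weight $\eta-q\sigma^{-1}\chi=w_{0,I}\lambda$. So this closure also contains a nonzero vector $x$ of weight $\lambda$.

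Evaluation at $1$ is a $B\cap L$-eigenvector $\mathrm{ev}\in V_I(\lambda)^*$ of weight $-\lambda$. The tensor $x\otimes\mathrm{ev}$ is fixed by $T$, so its $L$-orbit is closed. Hence some homogeneous $L$-invariant polynomial $\Theta$ of degree $n>0$ does not vanish on it. The function $g\mapsto\Theta(r(g)\otimes\mathrm{ev})$ is then a nonzero $E_0'$-eigenfunction of weight $n\lambda$.
\end{proof}

\begin{lemma}\label{lem-zipweights}
If $\lambda\in C_\zip$, there is a dominant $\chi$ such that
\[
q\sigma^{-1}\chi-\lambda^*\in\Conv(W_L\chi),\qquad q\sigma^{-1}\chi-\chi\in\Conv(W_L\lambda^*).
\]
\end{lemma}

\begin{proof}
Write $H^0(\chi)=\mathrm{Ind}_B^G(\chi)$. The $G\times G$-module $k[G]$ has a filtration with quotients $H^0(-w_0\chi)\otimes H^0(\chi)$ for $\chi$ dominant (\cite[II.4.20]{J}). Moreover $H^0(-w_0\chi)^U\simeq V_I(\chi^*)$, and $H^0(\chi)^V$ is the induced $M$-module of highest weight $\chi$ (\cite[II.2.11]{J}). The pullback of the latter by $\varphi$ embeds in $V_I(q\sigma^{-1}\chi)$. So a nonzero section on $\GZip^\mu$ yields a nonzero $L$-invariant in
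\[
V_I(\lambda)\otimes V_I(\chi^*)\otimes V_I(q\sigma^{-1}\chi)
\]
for some $\chi$.

An invariant in $V_I(\lambda_1)\otimes V_I(\lambda_2)\otimes V_I(\lambda_3)$ is an equivariant $V_I(\lambda_1)$-valued section on $P/B\times P/B$. Evaluate it at the point $(w_{0,I},1)$ of the open orbit. If the invariant is nonzero, we find that $\lambda_2^*-\lambda_3$ is a weight of $V_I(\lambda_1)$. Both assertions follow.
\end{proof}

\section{The cone conjecture for minuscule cocharacters}

Assume that $\mu$ is minuscule. By Theorem 1, we must decide when $\langle C_\spl\rangle=\langle C_\zip\rangle$.

Each component contains at most one noncompact simple root. The sum of two noncompact roots $\beta,\gamma$ is not a root, so $\pair\beta{\gamma^\vee}\geq0$. Let $I_0=\Delta\setminus\Sigma$, which is the largest $\sigma$-stable subset of $I$. Let $L_0$ be the Levi subgroup of type $I_0$, and $W_{L_0}$ its Weyl group.

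In sections \ref{sec-growth}--\ref{sec-kempf}, we assume that every factor satisfies (a), (b) or (c). In a factor satisfying (c) but not (a), we call the noncompact root $\sigma\alpha$ \emph{special}.

\subsection{Growth conditions}\label{sec-growth}

We use arcs of the kind considered in \cite{IK}. Let $\alpha\in\Delta\setminus\sigma(I)$. The element
\[
g_\alpha=u_{-\alpha}(-t^{-1})\,\alpha^\vee(t)\,u_\alpha(t^{-1})
\]
lies in $G(\Ocal_K)$ and reduces to $\dot s_\alpha$. Let $j\geq0$ be minimal with $\sigma^j\alpha\notin I$, and put
\begin{gather*}
\theta_\alpha=(1-q\sigma)^{-1}\alpha^\vee,\qquad b=u_{-\alpha}\bigl(-t^{\pair\alpha{\theta_\alpha}-1}\bigr),\\
l'=b\,\varphi(b)\cdots\varphi^{j-1}(b),\qquad l_\alpha=\theta_\alpha(t)\,l'.
\end{gather*}
Then $l_\alpha\in L(K)$, $\varphi^j(b)\in U(K)$ and $U_\alpha\subset V$. We have
\begin{equation}\label{eq-arc}
g_\alpha=l_\alpha\,\varphi^j(b)\,\varphi(l_\alpha)^{-1}\,u_\alpha(t^{-1}).
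\end{equation}

If $\alpha$ is special, put $\varepsilon_\alpha=\alpha^\vee-\varpi_\alpha^\vee$, where $\varpi_\alpha^\vee$ is the fundamental coweight. Since $\alpha$ is an end vertex in type $A$, we have $\pair\alpha{\varepsilon_\alpha}=1$, and $\pair\beta{\varepsilon_\alpha}=0$ for the other noncompact roots $\beta$. If $\alpha$ is not special, put $\varepsilon_\alpha=0$. In both cases set $\theta_\alpha'=\theta_\alpha-\varepsilon_\alpha$.

The group $L$ acts on $k[U]$ by conjugation, and the coordinate $x_\beta$ of $U_{-\beta}$ has weight $\beta$. We grade $k[U]$ by giving $x_\beta$ the sum of the coefficients of $\beta$ on $\Sigma$. The graded pieces are finite-dimensional $L_0$-modules.

\begin{lemma}\label{lem-growth}
Let $\lambda\in C_\spl$. There are a graded piece $D$ of $k[U]$ and a nonzero $L_0(\FF_q)$-invariant $\psi\in V_I(\lambda)\otimes D$ such that $(l_\alpha\otimes\theta_\alpha'(t))\psi$ is integral for all $\alpha\in\Delta\setminus\sigma(I)$.
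\end{lemma}

\begin{proof}
Let $f\colon G\to V_I(\lambda)$ be nonzero and $E_0$-equivariant. Its restriction to $U$ is $L_0(\FF_q)$-invariant, and it is nonzero because $E_0\cdot U=E\cdot1$ is dense. Let $\psi$ be its part of highest degree. By \eqref{eq-arc}, the polynomial
\[
y\longmapsto f(yg_\alpha)=l_\alpha f\bigl(l_\alpha^{-1}y\,l_\alpha\,\varphi^j(b)\bigr)\qquad(y\in U)
\]
is integral. Conjugation by $l'$ and translation by $\varphi^j(b)$ change each $x_\beta$ only by terms of lower degree. So the part of highest degree of this polynomial is $(l_\alpha\otimes\theta_\alpha(t))\psi$. This proves the lemma when $\alpha$ is not special.

If $\alpha$ is special, then $j=0$ and $l_\alpha=\theta_\alpha(t)$. Fix a basis vector of $V_I(\lambda)$ of weight $\kappa$ and a monomial $\prod_{\beta\neq\alpha}x_\beta^{n_\beta}$. Let $h\in k[x_\alpha]$ be their coefficient in $f|_U$. Setting $x_\alpha(y)=0$ above, we obtain
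\[
t^{\pair{\kappa+\sum n_\beta\beta}{\theta_\alpha}}\,h\bigl(-t^{\pair\alpha{\theta_\alpha}-1}\bigr)\in\Ocal_K.
\]
Here $\pair\alpha{\theta_\alpha}\leq1/(q^d-1)<1$. The monomials of $h$ thus contribute distinct powers of $t$, and each contribution is integral. This is the required assertion.
\end{proof}

\subsection{A twisted torus}

Call a factor \emph{twisted} if it has type $A$ or $E_6$ and does not satisfy (a). Any other factor that does not satisfy (a) has type $D$ and satisfies (b), because $\sigma^d$ must move its noncompact simple root.

Choose one component in each twisted factor. Let $w\in W_{L_0}$ be the longest element on the chosen components and the identity elsewhere, and put $\sigma_w=w\sigma$. On a twisted factor, $\jmath=\sigma_w^d=w_{0,I_0}\sigma^d$ is an involution that preserves each component.

\begin{lemma}\label{lem-invol}
Let $\gamma$ be a root of a twisted factor. If $\gamma\in W_{L_0}\Sigma$, then $\pair\gamma{\jmath\gamma^\vee}=-1$. If $\gamma$ is a root of $L_0$, then $\pair\gamma{\jmath\gamma^\vee}\in\{0,-2\}$.
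\end{lemma}

\begin{proof}
In type $A_{n-1}$, the set $\Sigma$ meets a component in $\{e_b-e_{b+1},\,e_{n-b}-e_{n-b+1}\}$ for some $b<n/2$. For $i\leq b<j\leq n-b$, we have $\jmath e_i=-e_{n-b+i}$ and $\jmath e_j=-e_j$. The roots in $W_{L_0}\Sigma$ are the $e_i-e_j$ and their images $e_j-e_{n-b+i}$. Both claims follow.

In type $E_6$, the group $L_0$ has type $D_4$. On its root space $\RR^4$ we have $w_{0,I_0}=-1$, and $\sigma^d$ changes the sign of one coordinate. This gives the second claim. A root $\gamma\in W_{L_0}\Sigma$ projects to a vector $\gamma_0=(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$, so $(\gamma_0,\sigma^d\gamma_0)=\frac12$. As $\gamma-\gamma_0$ is fixed by $W_{L_0}$, the product $(\gamma,\sigma^d\gamma)$ is constant on $W_{L_0}$-orbits. It vanishes for $\gamma\in\Sigma$. Hence $(\gamma,\jmath\gamma)=(\gamma,\sigma^d\gamma)-2(\gamma_0,\sigma^d\gamma_0)=-1$.
\end{proof}

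For a root $\beta$ and for $\alpha\in\Delta\setminus\sigma(I)$, put
\[
\kappa_\beta=(q\sigma_w^{-1}-1)^{-1}\beta=\sum_{i\geq1}q^{-i}\sigma_w^i\beta,\qquad \xi_\alpha=(1-q\sigma)\theta_\alpha'.
\]

\begin{lemma}\label{lem-roots}
If $\beta$ is noncompact, then $\pair{\kappa_\beta}{w'\xi_\alpha}\geq0$ for all $w'\in W_{L_0}$.
\end{lemma}

\begin{proof}
If $\alpha$ is not special, then $\xi_\alpha=\alpha^\vee$, and we put $w''=w'$. If $\alpha$ is special, then $\xi_\alpha=\varpi_\alpha^\vee+q\sigma\varepsilon_\alpha$, and we put $w''=\sigma_w^{-1}w'\sigma\in W_{L_0}$. As $W_{L_0}$ fixes $\varpi_\alpha^\vee$, we have $w'\xi_\alpha=w''\alpha^\vee+(q\sigma_w-1)w''\varepsilon_\alpha$ in both cases. Thus
\begin{equation}\label{eq-sum}
\pair{\kappa_\beta}{w'\xi_\alpha}=\pair\beta{w''\varepsilon_\alpha}+\sum_{i\geq1}q^{-i}\pair\beta{\gamma_i^\vee},\qquad\gamma_i=\sigma_w^{-i}w''\alpha\in W_{L_0}\sigma^{-i}\alpha.
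\end{equation}
The first term is $0$ or $1$. Only the $\gamma_i$ in the component of $\beta$ contribute to the series, so we may assume that $\alpha$ and $\beta$ belong to the same factor. Under (a), these $\gamma_i$ are all noncompact, and we are done.

Assume (b) or (c), and let $\gamma$ be the first $\gamma_i$ in the component of $\beta$. Recall that $\sigma^{-1}\alpha$ is noncompact. Hence $\gamma$ is noncompact, unless $\alpha$ is special and lies in the component of $\beta$.

Suppose that $\gamma$ is noncompact. On a twisted factor, $\gamma+\jmath\gamma$ is a noncompact root by Lemma \ref{lem-invol}. The series is then a positive multiple of
\[
q^d\pair\beta{\gamma^\vee}+\pair\beta{\jmath\gamma^\vee}=(q^d-1)\pair\beta{\gamma^\vee}+\pair\beta{(\gamma+\jmath\gamma)^\vee}\geq0.
\]
In type $D_n$, the automorphism $\sigma^d$ commutes with $W_{L_0}$. We may therefore assume that $\gamma=e_{n-1}+e_n$ and $\beta=e_i+e_j$. If $\pair\beta{\gamma^\vee}\geq1$, the series is nonnegative because all its coefficients are $\geq-1$. Otherwise $i,j\leq n-2$, and $\beta$ is orthogonal to every element of $\Sigma$. This includes the triality case, where $\beta$ is the highest root.

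In the remaining case, the contributing roots are alternately $\jmath\gamma_0$ and $\gamma_0$, where $\gamma_0=w''\alpha$. We may write $\gamma_0=e_j-e_n$, $\jmath\gamma_0=e_1-e_j$ and $\beta=e_i-e_n$. A negative coefficient occurs only if $\beta=\gamma_0$. Then \eqref{eq-sum} equals $1+(2-q^d)/(q^{2d}-1)>0$.
\end{proof}

By Lang's theorem, there is $g\in L_0$ with $g^{-1}\varphi(g)=\dot w$, and we may take it in the product of the normal subgroups of $G$ attached to the twisted factors. Put $T_w=gTg^{-1}$.

\begin{lemma}\label{lem-gamma}
There is a subgroup $\Gamma\subset L_0(\FF_q)$, contained in a Borel subgroup of $L$, such that every parabolic subgroup of $L_0$ normalized by $\Gamma$ contains $T_w$.
\end{lemma}

\begin{proof}
We take $\Gamma=\prod\Gamma_i$, where $\Gamma_i$ lies in the normal subgroup $G_i\subset G$ attached to a factor. If the factor is not twisted, let $\Gamma_i$ be generated by a rational regular unipotent element of $L_0\cap G_i$ lying in $B$. Such an element lies in only one Borel subgroup of $L_0\cap G_i$, which proves the claim for this factor.

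If the factor is twisted, let $\Gamma_i=(T_w\cap G_i)(\FF_q)$. A root $\beta$ of $L_0\cap G_i$ is trivial on $g^{-1}\Gamma_ig$ only if $\kappa_\beta$ is a character of $T\cap G_i$. By Lemma \ref{lem-invol}, $\pair{\kappa_\beta}{\beta^\vee}$ equals $2/(q^{2d}-1)$ or $-2/(q^d+1)$, so this never happens. As $\Gamma_i$ has order prime to $p$, its fixed locus in a flag variety of $L_0\cap G_i$ is smooth, with tangent spaces spanned by $\mathrm{Lie}(T_w)$. The $T_w$-orbits in this locus are therefore open and closed. Being complete, they are points.
\end{proof}

\subsection{From split zips to zips}\label{sec-kempf}

We use the following theorem of Kempf (\cite[Theorems 1.4, 3.4, 4.2]{Kempf}). Let a connected reductive group over a perfect field act on an affine variety, and let $Z$ be a closed stable subvariety. Suppose that the orbit closure of a rational point $x\notin Z$ meets $Z$. Then there is a rational cocharacter $\nu$ with $\lim_{t\to0}\nu(t)x\in Z$. Once a length function is fixed, the optimal such cocharacters all define the same parabolic subgroup. It is canonically attached to $(Z,x)$, so its formation commutes with the group action and with automorphisms of the field.

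\begin{proposition}\label{prop-pos}
If every factor satisfies \textup{(a)}, \textup{(b)} or \textup{(c)}, then $\langle C_\spl\rangle=\langle C_\zip\rangle$.
\end{proposition}

\begin{proof}
Let $\lambda\in C_\spl$, and take $\psi$ and $D$ as in Lemma \ref{lem-growth}. For each noncompact $\beta$, choose a simple $L_0$-module $D_\beta$ having a positive multiple of $\kappa_\beta$ as an extremal weight. Let $L_0$ act on $\mathcal E=\bigoplus_\beta\mathrm{End}(D_\beta)$ by $l\cdot e=le\varphi(l)^{-1}$. By Lemma \ref{lem-roots}, the element $\theta_\alpha'(t)\cdot1=\xi_\alpha(t)$ is integral in $\mathcal E$.

Let $\Theta$ be an $L_0$-invariant polynomial on $\mathcal E\times D$, homogeneous of degree $n>0$ on $D$. Evaluating it in the ring $\bigoplus_iV_I(i\lambda)$ gives an $L_0(\FF_q)$-invariant vector $a=\Theta(1,\psi)\in V_I(n\lambda)$. For each $\alpha\in\Delta\setminus\sigma(I)$, the vector
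\[
l_\alpha a=\Theta\bigl(\xi_\alpha(t),(l_\alpha\otimes\theta_\alpha'(t))\psi\bigr)
\]
is integral. If $a\neq0$, apply Lemma \ref{lem-norm} with $H=H_1=E$, the map $\Psi(\epsilon)=\bar\epsilon a$ and the arcs \eqref{eq-arc}. It gives $\lambda\in\langle C_\zip\rangle$. It remains to find $\Theta$ with $a\neq0$.

Let $\mathbb K$ be the perfect closure of $k(P/B)$. Dividing $\psi$ by a nonzero element of $V_I(\lambda)$ gives a nonzero vector $v\in D\otimes\mathbb K$. Suppose that $\Theta(1,v)=0$ for all $\Theta$. Invariants separate disjoint closed stable subsets, so the orbit closure of $(1,v)$ meets $\mathcal E\times0$. Let $\nu$ be an optimal cocharacter and $P_\nu$ its parabolic subgroup, both defined over $\mathbb K$. Thus $\nu(t)\cdot1$ has a limit in $\mathcal E$ and $\nu(t)v$ tends to $0$.

The line $\mathbb Kv$ defines an $L_0(\FF_q)$-equivariant rational map $P/B\dashrightarrow\PP(D)$, and $L_0(\FF_q)$ fixes $1\in\mathcal E$. Since $P_\nu$ is canonical and depends only on this line, it is an equivariant $\mathbb K$-point of a flag variety of $L_0$.

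We now specialize, following the fixed point argument of Koll\'ar--Szab\'o (\cite{KS}). Take $\Gamma$ as in Lemma \ref{lem-gamma}, and a Borel subgroup of $L$ containing it. A maximal chain of its Schubert varieties in $P/B$, which are normal, defines a $\Gamma$-invariant valuation of $k(P/B)$ with residue field $k$. It extends uniquely to $\mathbb K$. The specialization of $P_\nu$ is normalized by $\Gamma$, so it contains $T_w$.

For a conjugate $\nu'$ of $\nu$, the existence of $\lim\nu'(t)\cdot1$ depends only on $P_{\nu'}$, and it is a closed condition on the flag variety. Hence this limit exists for some conjugate $\nu'=g\nu_0g^{-1}$ with $\nu_0\in X_*(T)$. Since $\nu'(t)\cdot1=g\,(\nu_0-q\sigma_w\nu_0)(t)\,g^{-1}$, we obtain
\[
0\leq\pair{\kappa_\beta}{\nu_0-q\sigma_w\nu_0}=-\pair\beta{\nu_0}
\]
for all noncompact $\beta$. The weights of $D$ are sums of noncompact roots, so $\nu$ has no positive weight on $D$. This contradicts $\nu(t)v\to0$.
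\end{proof}

\subsection{Weights outside the zip cone}

We now drop the conditions (a)--(c). Let $\alpha\neq\beta$ be noncompact simple roots of a factor with $d$ components, and let $\Delta_0$ be the component of $\alpha$. There is a unique $r$ with $0<r<d$ such that $\alpha'=\sigma^{-r}\beta$ lies in $\Delta_0$. We say that $(\alpha,\beta)$ is \emph{mismatched} if $\alpha'\neq\alpha$. In this case $\alpha'\in I$. Both $\alpha$ and $\alpha'$ have coefficient $1$ in the highest root $\tilde\alpha$ of $\Delta_0$, so $\Delta_0$ is simply laced.

A mismatched pair is \emph{exceptional} if $\beta=\sigma^{-1}\alpha$ and $\pair{\tilde\alpha}{\alpha^\vee}\neq0$. The last condition means that $\Delta_0$ has type $A$ and that $\alpha$ is an end vertex.

\begin{proposition}\label{prop-neg}
If there is a mismatched pair that is not exceptional, then $\langle C_\spl\rangle\neq\langle C_\zip\rangle$.
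\end{proposition}

\begin{proof}
We use rational weights; clearing denominators does not affect the argument. For a weight $x$, let $x_i$ be the projection of $\sigma^{-i}x$ to the span of $\Delta_0$. Then $(\sigma^{-1}x)_i=x_{i+1}$ and $x_d=\iota x_0$, where $\iota=\sigma^{-d}$. On this span, put $|x|=\max_\gamma\pair x{\gamma^\vee}$, the maximum being over all roots. Let $\varpi,\varpi'$ be the fundamental weights of $\alpha,\alpha'$, and set
\[
\omega=\begin{cases}\varpi&\text{if }\beta\neq\sigma^{-1}\alpha,\\ \tilde\alpha&\text{if }\beta=\sigma^{-1}\alpha,\end{cases}
\qquad
\omega'=\begin{cases}0&\text{if }r<d-1,\\ \iota\omega&\text{if }r=d-1.\end{cases}
\]
Note that $\beta=\sigma^{-1}\alpha$ if and only if $r=d-1$ and $\alpha'=\iota\alpha$. As the pair is not exceptional, we have $\pair{\omega'}{\alpha'^\vee}=0$ in all cases.

Choose $\eta_0\in W\omega$ with $\pair{\eta_0}{\alpha'^\vee}=|\omega|$, minimal for the dominance order. Then $\pair{\eta_0}{\gamma^\vee}\leq0$ for all simple roots $\gamma\neq\alpha'$, since otherwise $s_\gamma\eta_0$ would be a smaller choice. Define a dominant weight $\chi$ and a weight $\eta\in W\chi$, supported on our factor, by $\chi_0=\omega$ and
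\[
\eta_i=\chi_i=\begin{cases}q^{d-i}\omega'+2q^{-i}\varpi'&\text{for }1\leq i\leq r,\\0&\text{for }r<i<d.\end{cases}
\]
Put $\lambda^*=q\sigma^{-1}\chi-\eta$. Then $\lambda_0^*=q^d\omega'+2\varpi'-\eta_0$ is dominant. The part $\lambda_r^*=-2q^{-r}\varpi'$ corresponds to a multiple of the fundamental weight of $\beta$, so it is fixed by $W_L$. If $r<d-1$, then $\lambda_{d-1}^*=q\iota\omega$ is dominant. The other $\lambda_i^*$ with $0<i<d$ vanish. By Lemma \ref{lem-splweights}, a multiple of $\lambda$ lies in $C_\spl$.

Suppose that a multiple of $\lambda$ lies in $C_\zip$. Let $\chi'$ be the rational dominant weight given by Lemma \ref{lem-zipweights}, and put
\[
\eta'=q\sigma^{-1}\chi'-\lambda^*\in\Conv(W_L\chi'),\qquad x=\chi'-\chi.
\]
Then $\eta_i'-\eta_i=qx_{i+1}$. On a component where $\lambda^*$ is fixed by $W_L$, the second assertion of that lemma gives $\eta_i'=\chi_i'$. For $0<i<d$ this reads $x_i=qx_{i+1}$. We claim that
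\begin{equation}\label{eq-claim}
\pair{x_1}{\alpha'^\vee}\geq0,\qquad q^{d-1}|x_0|\leq|x_1|.
\end{equation}
If $r=d-1$, then $x_1=q^{d-1}\iota x_0=q^{d-1}(\iota\chi_0'-\omega')$, which gives both claims. If $r<d-1$, then $x_1=q^{d-2}\chi_{d-1}'$ is dominant, and $q\iota x_0=\eta_{d-1}'$ lies in $\Conv(W\chi_{d-1}')$. This proves \eqref{eq-claim}.

It follows that $\pair{\eta_0'}{\alpha'^\vee}\geq|\omega|$. Since $\eta_0'\in\Conv(W_L\chi_0')$ and $\alpha'\in I$, some positive root $\gamma$ of $L$ satisfies $\pair{\chi_0'}{\gamma^\vee}\geq|\omega|$. For both choices of $\omega$ we have $\pair\omega{\gamma^\vee}\leq|\omega|-1$. Hence
\begin{equation}\label{eq-contra}
\pair{x_0}{\gamma^\vee}\geq1.
\end{equation}
We now use $q^d\geq4$. If $\omega=\varpi$, then $|\omega|=1$, and \eqref{eq-claim} gives
\[
q^d|x_0|\leq|\eta_0'-\eta_0|\leq|\chi_0'|+1\leq|x_0|+2.
\]
So $|x_0|\leq2/3$, which contradicts \eqref{eq-contra}.

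If $\omega=\tilde\alpha$, then $\eta_0=\alpha'$ is orthogonal to $\tilde\alpha$, and $q^d\iota x_0=\eta_0'-\alpha'$. Thus
\[
|\eta_0'|\leq\pair{\chi_0'}{\tilde\alpha^\vee}\leq2+q^{-d}|\eta_0'|,
\]
so $|\eta_0'|\leq8/3$. As $\iota\gamma$ is a positive root, $\pair{\alpha'}{\iota\gamma^\vee}\geq-1$. We obtain $\pair{x_0}{\gamma^\vee}\leq q^{-d}(|\eta_0'|+1)\leq11/12$, which again contradicts \eqref{eq-contra}.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem 3]
If every factor satisfies (a), (b) or (c), then Theorem 1(1) and Proposition \ref{prop-pos} give
\[
\langle C_\zip\rangle\subset\langle C_X\rangle\subset\langle C_\spl\rangle=\langle C_\zip\rangle.
\]
Conversely, suppose that the equality holds for all $X$. By Theorem 1(2) and Proposition \ref{prop-neg}, every mismatched pair is exceptional. A factor with at most one noncompact simple root satisfies (a) or (b), so consider a factor with at least two.

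If neither $(\alpha,\beta)$ nor $(\beta,\alpha)$ is mismatched, then $\beta=\sigma^r\alpha$ and $\alpha=\sigma^{d-r}\beta$, so both roots are fixed by $\sigma^d$. In particular, a factor with no mismatched pair satisfies (a).

Otherwise, let $(\alpha,\sigma^{-1}\alpha)$ be an exceptional pair. The factor has type $A$, and $\alpha$ is an end vertex moved by $\sigma^d$. So the factor is a Weil restriction of a unitary group, and the $\sigma$-orbit of $\alpha$ has $2d$ elements. A third noncompact simple root would form a mismatched pair, in some order, with each of $\alpha$ and $\sigma^{-1}\alpha$. These pairs being exceptional, it would equal both $\sigma\alpha$ and $\sigma^{-2}\alpha$. This is impossible because $2d$ does not divide $3$. Hence (c) holds.
\end{proof}

\end{document}
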